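\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\VNP}{\mathbf{VNP}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\title{All Low-Degree Equations for Slice Rank Are VNP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A basic problem in algebraic complexity is whether a variety that is easy to parametrize can have only hard equations. For matrices of bounded rank, Andrews and Forbes (STOC 2022) showed that every equation is as hard as the determinant in the sense of border complexity. This gives no lower bound for general circuits, which compute the determinant efficiently.

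We consider tensors of order four that are sums of $r$ slices in each direction. They have a quadratic parametrization, and their equations begin in degree $4r+1$. We prove that every nonzero equation of degree at most $r(\log r)^{1/7}$ is $\VNP$-hard: the permanent of size $r^{\Omega(1)}$ is an exact linear combination of $r^{O(1)}$ affine projections of it. By the recently announced lower bounds for the permanent, all these equations require circuits of size superpolynomial in $r$. Some degree restriction is necessary, since there is an easy equation of degree $(4r+1)^2$.

The proof isolates a highest weight vector with short rows, finds a highly symmetric tensor at which it does not vanish, and reads off a homomorphism polynomial of large treewidth from its Taylor expansion there.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many sets studied in algebraic complexity are images of simple polynomial maps. Examples are matrices of bounded rank, tensors of bounded rank, and coefficient vectors of small circuits. To show that a point lies outside the image of a map $G$, one usually exhibits an \emph{annihilator} of $G$ that does not vanish there. An annihilator is a nonzero polynomial $f$ with $f\circ G=0$; we also call it an \emph{equation} for the image. Together with zero, the annihilators form an ideal. Grochow~\cite{Gro20} surveys the complexity of such ideals.

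\subsubsection*{Explicit maps with hard annihilators.}
Call a family of maps \emph{explicit} if its degrees and circuit sizes are polynomially bounded. It is open whether some explicit map of polynomial stretch has no annihilator of polynomial degree and polynomial circuit size. Such a map would be a \emph{cryptographic} hitting set generator~\cite{CT23,And25}. The problem is closely tied to the proposed natural proofs barrier for algebraic circuits~\cite{FSV18,GKSS17}. The difficulty is that the map must be easy while every one of its annihilators must be hard.

\subsubsection*{Hardness of some equations.}
Kayal~\cite{Kay09} proved hardness results for annihilators of explicit maps, but the annihilators in his reductions have exponential degree. Bl\"aser, Ikenmeyer, Jindal and Lysikov~\cite{BIJL18} used NP-hardness of membership to show, under a Boolean hypothesis, that certain varieties cannot be cut out by small circuits. Bl\"aser, Ikenmeyer, Lysikov, Pandey and Schreyer~\cite{BILPS21} proved NP-hardness for slice rank. Garg et al.~\cite{GIMOWW20} showed that a particular tensor invariant, the hyperpfaffian, is $\VNP$-complete. Arguments of this kind produce some hard polynomial. They do not control an arbitrary element of an ideal.

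\subsubsection*{Hardness of all equations.}
Kumar, Ramya, Saptharishi and Tengse~\cite{KRST22} showed that all equations for $\VNP$ are hard if the permanent is exponentially hard. Their map evaluates permanents, so it is not explicit in our sense. Andrews and Forbes~\cite{AF22} treated the explicit map $(Y,Z)\mapsto YZ$ onto matrices of rank less than $r$. They proved that each annihilator approximately computes a determinant of size $\Theta(r^{1/3})$. Dey and Guo~\cite{DG25} made this computation exact for annihilators of polynomial degree. These results, and the generators of Andrews~\cite{And25}, concern hardness for restricted models such as constant-depth circuits.

For general circuits, we study the following degree-bounded form of the problem. We know of no earlier answer to it.

\begin{question}\label{q:main}
Is there an explicit map of polynomial stretch, with annihilators of polynomially bounded least degree $d_0$, such that every annihilator of degree $O(d_0)$ is $\VNP$-hard?
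\end{question}

\subsection{Main Results}

We answer Question~\ref{q:main} affirmatively. We work over $\C$, with tensors in $(\C^n)^{\otimes4}$, and call the four factors \emph{legs}. A \emph{$j$-slice} is a tensor $u\otimes_j M$, where the vector $u$ sits in leg $j$ and $M$ is any tensor on the other three legs. Put
\[
W_{n,r}=\Bigl\{\,\sum_{j=1}^4\sum_{i=1}^r u_{j,i}\otimes_j M_{j,i}\Bigr\},
\]
and let $I_{n,r}$ be the ideal of polynomials vanishing on $W_{n,r}$. It contains every equation for the tensors of slice rank at most $4r$. For $n>4r$, its nonzero elements of least degree have degree $4r+1$ (Proposition~\ref{prop:degrees}).

\begin{theorem}\label{thm:main}
Let $r$ be sufficiently large, let $n$ be arbitrary, and put $m=\lfloor r^{1/31}\rfloor$. Let $f\in I_{n,r}$ be a nonzero polynomial of degree $d\le r(\log r)^{1/7}$. Then
\[
\per_m(y)=\sum_{i=1}^{N}c_i\,f(A_i(y))
\]
for some $N\le r^8$, scalars $c_i$, and affine maps $A_i$ with at most $d^4$ nonzero coordinates each. In particular, $\per_m$ has a depth-three $f$-oracle circuit of size polynomial in $n$ and $r$.
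\end{theorem}

The set $W_{n,r}$ is the image of an explicit quadratic map with $4r(n+n^3)$ inputs and $n^4$ outputs. Taking $r=\lfloor n^{\varepsilon}\rfloor$ for a fixed $0<\varepsilon<1$ answers Question~\ref{q:main}, because the permanent is $\VNP$-complete~\cite{Val79}.

In November 2026, two preprints announced superpolynomial circuit lower bounds for the permanent~\cite{Ant26,OAI26}. They are not yet refereed, and Theorem~\ref{thm:main} does not depend on them. The stronger bound, stated as Theorem~\ref{thm:perm} below, has the following consequence.

\begin{corollary}\label{cor:lower}
Every nonzero $f\in I_{n,r}$ of degree at most $r(\log r)^{1/7}$ requires algebraic circuits of size $\exp\bigl(\Omega((\log r/\log\log r)^2)\bigr)$.
\end{corollary}

We also obtain hardness for all invariants in a range of degrees.

\begin{corollary}\label{cor:inv}
Let $n$ be sufficiently large and let $f$ be a nonconstant $\SL_n^4$-invariant polynomial on $(\C^n)^{\otimes4}$ of degree at most $n(\log n)^{1/8}$. Then a permanent of size $n^{\Omega(1)}$ has a depth-three $f$-oracle circuit of size $n^{O(1)}$.
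\end{corollary}

These results fall short of constructing a cryptographic generator. That would require hardness in every polynomial degree, whereas $I_{n,r}$ contains an ordinary determinant of degree $(4r+1)^2$. They also give no new identity test, since polynomials of such low degree are easy to hit. What they show is that, for a natural explicit variety, the first efficiently computable equation has degree larger than that of the first equation by an unbounded factor.

\subsection{Proof Overview}

We first replace $f$ by a highest weight vector for $\GL_n^4$. Andrews and Forbes~\cite{AF22} did this for matrices by a degeneration, and van den Berg et al.~\cite{BDGIL24} studied the complexity of such passages for equations of complexity classes. We use the isolation lemma followed by interpolation, a technique of Dey and Guo~\cite{DG25} that keeps the step exact and of polynomial size. For matrices, a highest weight vector is a product of minors, so little remains to be done. For tensors, the highest weight vectors of a given weight form a large space, and we must treat all of its elements.

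The degree bound enters next. A partition of size at most $d$ has fewer than $r/2$ rows longer than $2d/r$. Fixing all tensor entries that meet these rows uses only half of the available slices. After a second isolation we have a highest weight vector $p$ of degree $\delta>2r$ whose rows have length at most $\kappa=\lfloor 2d/r\rfloor$.

We use the short rows in two ways. First, transposing the Young diagrams identifies $p$ with a linear functional on highest weight vectors for $\kappa\times\kappa\times\kappa\times\kappa$ tensors. These form an algebra generated in a degree that depends only on $\kappa$. It follows that $p$ is nonzero at a direct sum with many identical blocks.

Second, we differentiate $p$ at this tensor, once in each of $t$ blocks, and then reconnect the four legs of the $t$ directions by permutations. Short rows force at least a $\kappa^{-8t}$ fraction of the resulting derivatives to be nonzero. Only a $t^{-\Omega(t)}$ fraction of the connection patterns have small treewidth, so some pattern of large treewidth has a nonzero derivative.

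Finally, we let each vertex of this pattern choose among several identical blocks. By symmetry, all choices have the same coefficient. One homogeneous part of the Taylor expansion of $p$ is therefore a multiple of a homomorphism polynomial, and the permanent is a projection of it.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. An \emph{$f$-oracle circuit} is an algebraic circuit that may use gates evaluating $f$. A \emph{projection} of a polynomial is obtained by substituting variables and constants for its variables. The following statement is used only for Corollary~\ref{cor:lower}.

\begin{theorem}[{\cite[Theorem 1.1]{OAI26}, as stated in~\cite{Goe26}}]\label{thm:perm}
There is $c>0$ such that, for all sufficiently large $m$, every algebraic circuit over $\C$ computing $\per_m$ has at least $\exp\bigl(c(\ln m/\ln\ln m)^2\bigr)$ gates.
\end{theorem}

\subsection{Weights}

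For $g\in\GL_n^4$ and a polynomial $f$ on $(\C^n)^{\otimes4}$, the \emph{translate} $f^g$ is defined by $f^g(T)=f(gT)$. The ideal $I_{n,r}$ is closed under translates.

The \emph{weight} of a monomial in the entries of $T$ is $\lambda=(\lambda^1,\dots,\lambda^4)$, where $\lambda^j_a$ counts the factors whose $j$-th index is $a$. A \emph{weight vector} is a polynomial whose monomials all have the same weight. It is a \emph{highest weight vector} if it is also fixed by all quadruples of lower unitriangular matrices. The same definitions apply when the legs have different dimensions. We identify a partition with its Young diagram and write $\lambda'$ for the transpose, taken in each leg.

We use the following standard facts~\cite{FH91}. A nonzero highest weight vector of degree $\delta$ has a weight $\lambda$ consisting of four partitions of $\delta$. Its translates span an irreducible module, and every weight $\mu$ of that module satisfies $\mu^j_a\le\lambda^j_1$. Among multilinear forms in vectors $v_1,\dots,v_\delta\in\C^n$, the highest weight vectors of shape $\alpha$ are spanned by the following products. Distribute the vectors among the columns of $\alpha$, giving $\ell$ vectors to a column of length $\ell$. For each column, take the determinant of the first $\ell$ coordinates of its vectors, and multiply these determinants.

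\begin{definition}
A polynomial $f$ has \emph{slice degree at most $\kappa$} if $f(T+zS)$ has degree at most $\kappa$ in $z$ for every tensor $T$, every $j\in[4]$ and every $j$-slice $S$.
\end{definition}

These polynomials form a vector space closed under translates. Taking $S=e_a\otimes_jM$ shows that the weights of their monomials have all entries at most $\kappa$. Conversely, every $j$-slice has this form in a suitable basis. Hence a nonzero highest weight vector of weight $\lambda$ has slice degree at most $\kappa$ if and only if $\lambda^j_1\le\kappa$ for all $j$.

\subsection{Cayley's Hyperdeterminant}

For a $\delta\times\delta\times\delta\times\delta$ tensor $Z$, let
\[
\Det(Z)=\frac1{\delta!}\sum_{\pi_1,\dots,\pi_4\in S_\delta}\ \prod_{j=1}^4\sgn(\pi_j)\prod_{i=1}^{\delta}Z_{\pi_1(i),\dots,\pi_4(i)}.
\]
Since the order is even, one may instead fix $\pi_1=\mathrm{id}$ and omit the factor $1/\delta!$. Thus $\Det\ne0$ and $\Det(Z\oplus Z')=\Det(Z)\Det(Z')$. Also, $\Det(gZ)=\Det(Z)\prod_j\det(g_j)$. Amanov and Yeliussizov~\cite{AY23} used $\Det$ to bound slice rank, and the relation between slice rank and invariants in part~(2) below goes back to Blasiak et al.~\cite{BCCGNSU17}.

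\begin{proposition}\label{prop:degrees}
\leavevmode
\begin{enumerate}
\item Every nonzero element of $I_{n,r}$ has degree greater than $4r$.
\item If $n>4r$, then $I_{n,r}$ contains every $\SL_n^4$-invariant with zero constant term.
\item If $n>4r$, then $I_{n,r}$ contains a nonzero polynomial of degree $4r+1$, and a determinant of size $(4r+1)^2$ whose entries are distinct variables.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The set $W_{n,r}$ contains all tensors with at most $4r$ nonzero entries. A nonzero polynomial of degree at most $4r$ stays nonzero when all variables outside one of its monomials are set to zero.

(2) It suffices to treat a homogeneous invariant of degree $\delta>0$. Its translates are scalar multiples of it, and each index of each leg occurs $\delta/n$ times in each monomial. After a change of bases, every nonzero entry of a given $T\in W_{n,r}$ has some index in $[r]$. At most $4r\delta/n<\delta$ factors of a monomial have such an index. So all monomials vanish.

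(3) Restrict to a subtensor of side $n_0=4r+1$. By (2), its hyperdeterminant lies in $I_{n,r}$. Now view the subtensor as an $n_0^2\times n_0^2$ matrix, with legs $1,2$ indexing rows. Each slice has rank at most $n_0$, so on $W_{n,r}$ the rank is at most $4rn_0<n_0^2$.
\end{proof}

\subsection{Degree Bounds for Highest Weight Vectors}

Let $B_\kappa$ be the span of all highest weight vectors on $(\C^\kappa)^{\otimes4}$. It is an algebra graded by weights.

\begin{lemma}\label{lem:generation}
For $\kappa\ge2$, the algebra $B_\kappa$ is generated by highest weight vectors of degree at most $\beta(\kappa)$, for an integer $\beta(\kappa)=2^{O(\kappa^2\log\kappa)}$.
\end{lemma}

\begin{proof}
Let $G=\SL_\kappa^4$. Let $Z$ be the direct sum of its fundamental representations, namely $\bigwedge^a\C^\kappa$ for $1\le a<\kappa$ in each factor. Put $V=(\C^\kappa)^{\otimes4}\oplus Z$. Choose $z_0\in Z$ whose components are nonzero and fixed by the lower unitriangular matrices. By the transfer principle~\cite[\S\S5 and 9]{Gro97}, the map $F\mapsto F(\cdot,z_0)$ sends $\C[V]^G$ onto $B_\kappa$. It does not increase degrees.

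Derksen's bounds~\cite[Theorem 1.1 and Proposition 1.2]{Der01} say the following. Suppose a reductive group $G\subseteq\C^e$ is defined by equations of degree at most $a$. Suppose it acts on $V$ with finite kernel, by matrices whose entries have degree at most $a$. Then $\C[V]^G$ is generated in degree at most $\max\{2,\frac38a^{2e}\dim V\}$. Here we may take $e=4\kappa^2$ and $a=\kappa+2$, and $\dim V\le\k^4+4\cdot2^\kappa$ with $\k=\kappa$. Finally, replace the images of the generators by their weight components.
\end{proof}

\subsection{Treewidth}

A graph on $[t]$ of treewidth at most $k$, where $1\le k\le t-2$, is a subgraph of a $k$-tree on $[t]$. Such a $k$-tree has fewer than $kt$ edges. The number of these $k$-trees is~\cite{BP69}
\begin{equation}\label{eq:ktrees}
\binom tk(kt-k^2+1)^{t-k-2}\le 2^t(kt)^t.
\end{equation}

\begin{theorem}[Chuzhoy and Tan~\cite{CT21}]\label{thm:grid}
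For all sufficiently large $m$, every graph of treewidth at least $m^{10}$ has the $m\times m$ grid as a minor.
\end{theorem}

\subsection{Isolation Lemma}

We need only the following existence statement. It follows from the lemma of Klivans and Spielman with failure probability $1/2$, applied to the coefficient vectors $(d,\dots,d)-\mu$.

\begin{lemma}[{\cite[Lemma 4]{KS01}}]\label{lem:isolation}
For every nonempty $\Omega\subseteq\{0,\dots,d\}^\ell$ there is $\rho\in\{0,\dots,2d\ell\}^\ell$ such that $\mu\mapsto\langle\rho,\mu\rangle$ has a unique maximizer on $\Omega$.
\end{lemma}

\section{Slice Rank Ideals}\label{sec:ideal}

This section reduces an arbitrary low-degree element of $I_{n,r}$ to a highest weight vector of large degree and small slice degree.

\subsection{Isolating a Highest Weight Vector}

The next lemma adapts the isolation and interpolation step of~\cite{DG25} to tensors.

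\begin{lemma}\label{lem:hwv}
Let $f$ be a nonzero polynomial on $(\C^n)^{\otimes4}$ of degree at most $d$. Then some linear combination of at most $32nd^2+1$ translates of $f$ is a nonzero highest weight vector.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the span of the translates of $f$. It contains the weight components of its elements. Let $\Omega\subseteq\{0,\dots,d\}^{4n}$ be its set of weights. Lemma~\ref{lem:isolation} gives $\rho\in\{0,\dots,8nd\}^{4n}$ with a unique maximizer $\lambda\in\Omega$. The set $\Omega$ is invariant under permutations of the indices in each leg. We may therefore assume that $\rho^j_1\ge\dots\ge\rho^j_n$ for each $j$.

Some translate $f^g$ has a nonzero component $h$ of weight $\lambda$. Let $z^\rho$ be the quadruple of diagonal matrices with entries $z^{\rho^j_a}$. Then $h(T)$ is the coefficient of $z^{\langle\rho,\lambda\rangle}$ in $f(gz^\rho T)$. This polynomial has degree at most $32nd^2$ in $z$. Interpolation at nonzero values of $z$ gives the required expression for $h$.

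For $a<b$, consider the operation in leg $j$ that adds $z$ times coordinate $a$ to coordinate $b$. The coefficient of $z^k$ in the resulting translate of $h$ lies in $\mathcal M$. Its weight is obtained from $\lambda$ by adding $k(e_a-e_b)$ in leg $j$. For $k>0$, this weight differs from $\lambda$ and has at least the same $\rho$-value, so the coefficient is zero. These operations generate the lower unitriangular group, which therefore fixes $h$.
\end{proof}

\subsection{Removing the Long Rows}

\begin{lemma}\label{lem:narrow}
Let $f\in I_{n,r}$ be nonzero of degree $d$, and put $\kappa=\lfloor2d/r\rfloor$. There is a nonzero highest weight vector $p$ on $(\C^{n'})^{\otimes4}$, for some $n'\le n$, such that:
\begin{enumerate}
\item $2r<\deg p\le d$;
\item $p$ has slice degree at most $\kappa$;
\item $p$ is a linear combination of at most $(32nd^2+1)^2$ polynomials $f\circ A$ with $A$ affine.
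\end{enumerate}
\end{lemma}

\begin{proof}
Since $f\neq0$, we have $n>r$. Put $s=\lfloor r/2\rfloor$ and $n'=n-s$. Lemma~\ref{lem:hwv} gives a nonzero highest weight vector $h\in I_{n,r}$. Its weight satisfies $\lambda^j_{s+1}\le d/(s+1)$, and hence $\lambda^j_{s+1}\le\kappa$.

Let $\GL_{n'}^4$ act on the last $n'$ indices of each leg. For this subgroup, $h$ is a highest weight vector of weight $(\lambda^j_{s+1},\dots,\lambda^j_n)_j$. So in every translate of $h$ under the subgroup, index $s+1$ of leg $j$ occurs at most $\kappa$ times per monomial. It follows that
\begin{equation}\label{eq:tail}
\deg_z h(T+z\,u\otimes_jM)\le\kappa
\end{equation}
whenever $u$ is supported on the last $n'$ coordinates.

Choose a tensor at which $h$ is nonzero. Replace its entries in $\{s+1,\dots,n\}^4$ by zeros and call the result $R$. Every nonzero entry of $R$ has an index in $[s]$, so $R\in W_{n,s}$. For $Y$ supported on $\{s+1,\dots,n\}^4$, define $\widetilde f(Y)=h(R+Y)$. This polynomial is nonzero by construction. It lies in $I_{n',r-s}$, and by~\eqref{eq:tail} it has slice degree at most $\kappa$.

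Apply Lemma~\ref{lem:hwv} to $\widetilde f$ to obtain $p$. Then (2) and (3) hold, and $p\in I_{n',r-s}$. Proposition~\ref{prop:degrees} gives $\deg p>4(r-s)\ge2r$.
\end{proof}

\section{Highest Weight Vectors with Short Rows}\label{sec:short}

We now show that every highest weight vector of large degree and small slice degree computes a large permanent. Membership in $I_{n,r}$ is no longer needed.

\subsection{Finding Many Identical Blocks}

Let $\lambda$ be a quadruple of partitions of $\delta$. Number the cells of each $\lambda^j$ by $[\delta]$. For tensors $T$ and $C$ of order four, define
\[
H_\lambda(T,C)=\Det\Bigl(T_{\row(c_1),\dots,\row(c_4)}\,C_{\col(c_1),\dots,\col(c_4)}\Bigr)_{c_1\in\lambda^1,\dots,c_4\in\lambda^4}.
\]
Changing the numbering changes at most the sign, and
\begin{equation}\label{eq:transpose}
H_\lambda(T,C)=\pm H_{\lambda'}(C,T).
\end{equation}
Suppose that the rows of each $\lambda^j$ are divided between $\mu^j$ and $\eta^j$, with $|\mu^j|$ independent of $j$. Then $\lambda'=\mu'+\eta'$. If $D$ and $E$ are tensors on the two sets of rows, multiplicativity of $\Det$ gives
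\begin{equation}\label{eq:product}
H_\lambda(D\oplus E,C)=\pm H_\mu(D,C)\,H_\eta(E,C).
\end{equation}

The following is a concrete form of skew Howe duality~\cite{How95}.

\begin{lemma}\label{lem:span}
As $C$ varies, the polynomials $H_\lambda(\cdot,C)$ span the space of highest weight vectors of weight $\lambda$. As $T$ varies, the polynomials $H_\lambda(T,\cdot)$ span the space of highest weight vectors of weight $\lambda'$.
\end{lemma}

\begin{proof}
In the formula for $\Det$, group the terms by the maps $\tau_j=\col\circ\pi_j$. This gives
\[
\delta!\,H_\lambda(T,C)=\sum_\tau P_\tau(T)\prod_{i=1}^\delta C_{\tau_1(i),\dots,\tau_4(i)}.
\]
Here $P_\tau(T)=(\varphi_{\tau_1}\otimes\dots\otimes\varphi_{\tau_4})(T^{\otimes\delta})$, and
\[
\varphi_{\tau_j}(v_1,\dots,v_\delta)=\sum_{\pi:\ \col\circ\pi=\tau_j}\sgn(\pi)\prod_{i=1}^{\delta}(v_i)_{\row(\pi(i))}.
\]
Up to sign, the $\varphi_{\tau_j}$ are the products of column determinants from Section~\ref{sec:prelim}. Evaluation at $T^{\otimes\delta}$ is an equivariant surjection from multilinear forms to homogeneous polynomials. By complete reducibility, it is surjective on highest weight vectors. Thus the $P_\tau$ span the highest weight vectors of weight $\lambda$.

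For $\theta\in S_\delta$, reindexing gives $P_{\tau\circ\theta}=\sgn(\theta)^4P_\tau=P_\tau$. So $P_\tau$ depends only on the monomial in $C$ that accompanies it. The coefficients of $H_\lambda$ as a polynomial in $C$ are therefore positive multiples of the $P_\tau$. These coefficients have the same span as the specializations $H_\lambda(\cdot,C)$. This proves the first claim, and~\eqref{eq:transpose} gives the second.
\end{proof}

By a \emph{block} of a tensor we mean a direct summand together with the four sets of indices that it occupies.

\begin{lemma}\label{lem:blocks}
For $\kappa\ge2$ there is $\gamma(\kappa)=2^{O(\kappa^6\log\kappa)}$ with the following property. Let $p$ be a nonzero highest weight vector of degree $\delta\ge1$ and slice degree at most $\kappa$. Then there are $L\ge\delta/\gamma(\kappa)$, $q\ge1$, and a tensor $T_0=D^{\oplus L}\oplus E$ such that:
\begin{enumerate}
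\item $p(T_0)\ne0$;
\item for each of the $L$ blocks and each leg $j$, every monomial of $p$ has exactly $q$ factors whose $j$-th index belongs to that block;
\item $p$ is invariant under permutations of the $L$ blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be the weight of $p$. Each $\lambda^j$ has at most $\kappa$ columns. By Lemma~\ref{lem:span}, we can write $p=\sum_ic_iH_\lambda(\cdot,C_i)$ with $C_i\in(\C^\kappa)^{\otimes4}$. Define a linear functional on $B_\kappa$ by $\ell(b)=\sum_ic_ib(C_i)$. Then
\[
p(T)=\ell\bigl(H_\lambda(T,\cdot)\bigr),
\]
so $\ell$ is nonzero on the part of $B_\kappa$ of weight $\lambda'$.

Let $\beta=\beta(\kappa)$ be as in Lemma~\ref{lem:generation}. For each weight space of $B_\kappa$ in degrees $1,\dots,\beta$, choose a basis consisting of polynomials $H_\mu(D,\cdot)$. This is possible by Lemma~\ref{lem:span}. These elements generate $B_\kappa$, and there are at most $(\beta+1)^{\kappa^4}$ of them. Hence $\ell$ is nonzero on some product $\prod_kH_{\mu_k}(D_k,\cdot)$ of generators with $\sum_k\mu_k'=\lambda'$.

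The last equality says that the rows of $\lambda^j$, as a multiset, are the union of the rows of the $\mu_k^j$. Place each $D_k$ on the corresponding rows, and let $T_0=\bigoplus_kD_k$. By~\eqref{eq:product}, we have $p(T_0)\ne0$. The product has at least $\delta/\beta$ factors. So one generator $H_\mu(D,\cdot)$ occurs $L\ge\delta/\gamma(\kappa)$ times, where $\gamma(\kappa)=\beta(\beta+1)^{\kappa^4}$. This proves (1), and (2) holds with $q=|\mu^1|$.

A permutation $g$ of these $L$ blocks exchanges only rows of equal length. It thus permutes the cells of each $\lambda^j$ within their columns. So $g$ multiplies $H_\lambda(\cdot,C)$ by a sign that does not depend on $C$, and $p^g=\pm p$. Since $gT_0=T_0$ and $p(T_0)\neq0$, the sign is $+$.
\end{proof}

\subsection{Finding a Pattern of Large Treewidth}

Fix $p$ and $T_0$ as in Lemma~\ref{lem:blocks}. Put $\nu=2^{12}$ and $t=\lfloor L/\nu\rfloor$. Label $t\nu$ of the identical blocks by pairs $(k,a)\in[t]\times[\nu]$. Let $\Phi(Y_1,\dots,Y_t)$ be the coefficient of $z_1\cdots z_t$ in $p(T_0+\sum_kz_kY_k)$. This is a symmetric multilinear form.

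If $Y_k$ is the copy of $D$ in block $(k,1)$, then Lemma~\ref{lem:blocks}(2) gives
\[
p\Bigl(T_0+\sum_kz_kY_k\Bigr)=p(T_0)\prod_k(1+z_k)^q.
\]
Thus $\Phi(Y_1,\dots,Y_t)=q^tp(T_0)\ne0$. By multilinearity, we can replace each $Y_k$ by a single standard basis tensor $v^1_{k,1}\otimes\dots\otimes v^4_{k,1}$ in block $(k,1)$ and keep the value nonzero. Let $v^j_{k,a}$ be the basis vector of block $(k,a)$ that corresponds to $v^j_{k,1}$.

For $\sigma=(\sigma_1,\dots,\sigma_4)\in S_t^4$, put
\[
Y_i^\sigma=\bigotimes_{j=1}^4v^j_{\sigma_j(i),1},
\qquad
w(\sigma)=\Phi(Y_1^\sigma,\dots,Y_t^\sigma).
\]
We have arranged that $w(\mathrm{id})\ne0$. The next proof ends with the uncertainty principle for finite groups~\cite{Mes92}.

\begin{lemma}\label{lem:support}
The function $w$ is nonzero on at least $(t!)^4/\kappa^{8t}$ elements of $S_t^4$.
\end{lemma}

\begin{proof}
Restrict $\Phi$ to rank-one tensors and view it as a multilinear form in $4t$ vectors. The $j$-th factor of $S_t^4$ permutes the $t$ vectors in leg $j$. For fixed $u$ and $T$, the polynomial $p(T+u\otimes_jM)$ has degree at most $\kappa$ in $M$. Hence $\Phi$ vanishes whenever $\kappa+1$ of its vectors in leg $j$ are equal. By polarization, $\Phi$ is killed by symmetrization over any $\kappa+1$ positions in any one leg. The same holds throughout the $S_t^4$-module generated by $\Phi$.

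By the branching rule, a Specht module $S^\alpha$ with $\alpha_1>\kappa$ has a nonzero $S_{\kappa+1}$-fixed vector. So every constituent $S^{\alpha^1}\otimes\dots\otimes S^{\alpha^4}$ of our module has $\alpha^j_1\le\kappa$ for all $j$. The function $w$ is a linear combination of matrix coefficients of these constituents. Its translates therefore span a space of dimension at most
\[
\Bigl(\sum_{\alpha\vdash t,\ \alpha_1\le\kappa}(\dim S^\alpha)^2\Bigr)^4\le\kappa^{8t}.
\]
For the inequality, note that $\dim S^\alpha=\dim S^{\alpha'}$ and that each $S^{\alpha'}$ in question occurs in $(\C^\kappa)^{\otimes t}$.

Choose a basis of this space consisting of translates of $w$. Their supports all have the same size. They also cover $S_t^4$, because at each group element some translate of $w$ is nonzero. The claim follows.
\end{proof}

Let $G_\sigma$ be the simple graph on $[t]$ with edges $\{\sigma_1(i),\sigma_j(i)\}$ for $i\in[t]$ and $j\in\{2,3,4\}$, with loops discarded.

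\begin{lemma}\label{lem:pattern}
If $t$ is sufficiently large and $\kappa\le t^{1/16}$, there is $\sigma$ with $\sigma_1=\mathrm{id}$ and $w(\sigma)\ne0$ such that $G_\sigma$ has treewidth greater than $t^{1/3}$.
\end{lemma}

\begin{proof}
Put $k=\lfloor t^{1/3}\rfloor$. We count the $\sigma$ for which $G_\sigma$ has treewidth at most $k$. First choose $\sigma_1$ and a $k$-tree containing $G_\sigma$. For $j\ge2$, the permutation $\sigma_j\sigma_1^{-1}$ sends each vertex to itself or to a neighbor in the $k$-tree. By the AM--GM inequality, it has at most $\prod_v(\deg v+1)\le(3k)^t$ possible values. By~\eqref{eq:ktrees}, the count is at most
\[
t!\cdot2^t(kt)^t\cdot(3k)^{3t}\le54^t\,t^{10t/3}.
\]
Lemma~\ref{lem:support} shows that $w$ has at least $e^{-4t}t^{7t/2}$ nonzero values, which is more for large $t$. Finally, replacing each $\sigma_j$ by $\sigma_j\sigma_1^{-1}$ changes neither $G_\sigma$ nor $w(\sigma)$, since $\Phi$ is symmetric.
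\end{proof}

\subsection{Extracting a Homomorphism Polynomial}

Fix $\sigma$ as in Lemma~\ref{lem:pattern}. Let $K\subseteq[t]$ be a connected component of $G_\sigma$ of largest treewidth. Each $\sigma_j$ maps $K$ to itself. Introduce variables $x_{k,\mathbf a}$ for $k\in K$ and $\mathbf a\in[\nu]^4$, and define
\[
Q(x)=\sum_{\alpha\colon K\to[\nu]}\ \prod_{k\in K}x_{k,(\alpha(\sigma_1(k)),\dots,\alpha(\sigma_4(k)))}.
\]

\begin{lemma}\label{lem:extract}
The polynomial $Q$ is a linear combination of at most $\delta+1$ polynomials $p\circ A$ with $A$ affine.
\end{lemma}

\begin{proof}
Consider the mixed derivative of $p$ in the directions $Y_k^\sigma$, $k\in K$, at the point
\[
T_1=T_0+\sum_{k\notin K}z_kY_k^\sigma.
\]
It is a polynomial in the $z_k$, and its coefficient of $\prod_{k\notin K}z_k$ is $w(\sigma)\ne0$. Fix the $z_k$ so that its value $c$ is nonzero. The added terms do not meet any block $(k,a)$ with $k\in K$. These therefore remain identical blocks of $T_1$. Put
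\[
X=\sum_{k\in K}\ \sum_{\mathbf a\in[\nu]^4}x_{k,\mathbf a}\bigotimes_{j=1}^4v^j_{\sigma_j(k),a_j}.
\]
We claim that the homogeneous part of $p(T_1+X)$ of degree $|K|$ in $x$ is $cQ$.

Expand a monomial of $p$ at $T_1+X$. A nonzero term is a product of entries of $T_1$ and a monomial $\prod x_{k,\mathbf a}^{e_{k,\mathbf a}}$. Fix a block $(k,a)$ with $k\in K$. A nonzero entry of $T_1$ meets it in all four legs or in none. By Lemma~\ref{lem:blocks}(2), the number
\begin{equation}\label{eq:balance}
\sum_{\mathbf a:\ a_j=a}e_{\sigma_j^{-1}(k),\mathbf a}
\end{equation}
of $x$-factors meeting it in leg $j$ is therefore independent of $j$.

Let $e_k=\sum_{\mathbf a}e_{k,\mathbf a}$. Summing~\eqref{eq:balance} over $a$ gives $e_{\sigma_j^{-1}(k)}=e_k$ for all $j$. Since $K$ is connected, all the $e_k$ are equal. In total degree $|K|$, they all equal $1$. Then, for each $k$, the number~\eqref{eq:balance} is $1$ for exactly one value $a=\alpha(k)$, which is the same in all legs. So the monomial is the term of $Q$ indexed by $\alpha$.

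The coefficient of this monomial is $c$ when $\alpha$ is identically $1$. For general $\alpha$, exchange blocks $(k,1)$ and $(k,\alpha(k))$ for every $k\in K$. This fixes $T_1$, and it fixes $p$ by Lemma~\ref{lem:blocks}(3). So the coefficient is again $c$, which proves the claim. The lemma follows by interpolating $p(T_1+zX)$ in $z$.
\end{proof}

\subsection{Computing the Permanent}

The last step is the familiar reduction through grid minors; compare~\cite{Grohe07,CDM17}.

\begin{lemma}\label{lem:projection}
If $G_\sigma[K]$ has an $m\times m$ grid minor, then $\per_m$ is a projection of $Q$.
\end{lemma}

\begin{proof}
For $k\in K$ and $j\in\{2,3,4\}$, draw an arc from $k$ to $\sigma_j(k)$. Each vertex has three incoming arcs. Identify $[\nu]$ with $(\{0,1\}^4)^3$. A map $\alpha\colon K\to[\nu]$ is then a labeling of the arcs by $\{0,1\}^4$, where $\alpha(k)$ lists the labels of the arcs entering $k$. The subscript of the $k$-th factor in $Q$ determines the labels of all arcs at $k$. Hence $Q$ projects to every sum
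\[
\sum_{\text{arc labelings}}\ \prod_{k\in K}F_k
\]
in which $F_k$ is a constant or a variable determined by the labels of the arcs at $k$.

We describe $\per_m(y)$ on a board with $m\times m$ cells. Put a bit on each side of each cell, with neighboring cells sharing the bit on their common side. The left and top boundaries carry $0$, and the right and bottom boundaries carry $1$. Give cell $(u,v)$ the weight
\[
\begin{cases}
1&\text{if left}=\text{right and top}=\text{bottom},\\
y_{uv}&\text{if left}=\text{top}=0\text{ and right}=\text{bottom}=1,\\
0&\text{otherwise.}
\end{cases}
\]
A labeling of nonzero weight has exactly one cell of the second kind in each row and each column. Each permutation arises from exactly one labeling, so the total weight is $\per_m(y)$.

Now fix the branch sets of the grid minor, one per cell. Choose a spanning tree of arcs in each branch set, and one connecting arc for each pair of neighboring cells. Require that:
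\begin{itemize}
\item all tree arcs of a cell carry the same four bits, which respect the boundary values;
\item a connecting arc carries the bit of the corresponding side, followed by three zeros, and this bit agrees with the tree arcs at its ends;
\item every other arc carries $0000$.
\end{itemize}
The factors $F_k$ can check these conditions locally, and the arc labelings that satisfy them correspond bijectively to board labelings. Each vertex of a branch set can determine the four bits of its cell. It reads them from a tree arc or, if the branch set is a single vertex, from the connecting arcs and the boundary values. Let one vertex per branch set contribute the weight of its cell.
\end{proof}

We can now prove the results of Section~\ref{sec:intro}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A monomial of $f$ uses at most $d$ indices in each leg. If $n>d$, set all entries outside a suitable $d\times d\times d\times d$ subtensor to zero. This leaves a nonzero element of $I_{d,r}$. We may thus assume that $n\le d$ and that $f$ has degree at most $d$.

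Lemma~\ref{lem:narrow} gives a highest weight vector $p$ with degree $2r<\delta\le d$ and slice degree at most $\kappa$, where $2\le\kappa\le2(\log r)^{1/7}$. In Lemma~\ref{lem:blocks} we have
\[
\gamma(\kappa)=2^{O((\log r)^{6/7}\log\log r)}=r^{o(1)},
\]
so $t\ge r^{1-o(1)}$. For large $r$, Lemma~\ref{lem:pattern} applies and gives a component of treewidth greater than $t^{1/3}\ge r^{10/31}\ge m^{10}$. By Theorem~\ref{thm:grid} and Lemma~\ref{lem:projection}, $\per_m$ is a projection of $Q$.

Lemmas~\ref{lem:narrow} and~\ref{lem:extract} express $Q$ as a linear combination of polynomials $f\circ A$ with $A$ affine. For large $r$, their number is at most $(32d^3+1)^2(d+1)\le r^8$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
By Theorem~\ref{thm:main}, a circuit of size $s$ for $f$ gives a circuit of size $O(r^8s)+r^{O(1)}$ for $\per_m$, where $m=\lfloor r^{1/31}\rfloor$. Apply Theorem~\ref{thm:perm}.
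\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inv}]
Put $r=\lfloor(n-1)/4\rfloor$. By Proposition~\ref{prop:degrees}, $f-f(0)$ is a nonzero element of $I_{n,r}$. For large $n$, its degree is at most $r(\log r)^{1/7}$, so Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusions and Open Questions}

We showed that every equation for $W_{n,r}$ whose degree is within a constant or slowly growing factor of the minimum computes a large permanent. Three questions remain.

\begin{enumerate}
\item Given Theorem~\ref{thm:perm}, the least degree of an equation of size $r^{O(1)}$ lies between $r(\log r)^{1/7}$ and $(4r+1)^2$. Is every equation of degree $r^{2-\varepsilon}$ hard? Lemma~\ref{lem:pattern} already allows $\kappa$ to be a small power of $t$. The logarithmic restriction comes only from Lemma~\ref{lem:blocks}.

\item The easy equation in Proposition~\ref{prop:degrees} disappears if we also allow products that split the legs into two pairs. The resulting tensors of bounded partition rank still have a quadratic parametrization. Are all their equations of polynomial degree hard? A positive answer, with $n$ a larger power of the rank, would give a cryptographic hitting set generator.

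\item Lemmas~\ref{lem:generation}, \ref{lem:span} and~\ref{lem:support} use complete reducibility. Does Theorem~\ref{thm:main} have an analogue in small positive characteristic?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AY23} A.~Amanov and D.~Yeliussizov. Tensor slice rank and Cayley's first hyperdeterminant. \emph{Linear Algebra Appl.} 656, 2023.

\bibitem{And25} R.~Andrews. Algebraic pseudorandomness in $\mathrm{VNC}^0$. CCC 2025.

\bibitem{AF22} R.~Andrews and M.~A. Forbes. Ideals, determinants, and straightening: proving and using lower bounds for polynomial ideals. STOC 2022.

\bibitem{BP69} L.~W. Beineke and R.~E. Pippert. The number of labeled $k$-dimensional trees. \emph{J. Combin. Theory} 6, 1969.

\bibitem{BDGIL24} M.~van den Berg, P.~Dutta, F.~Gesmundo, C.~Ikenmeyer and V.~Lysikov. Algebraic metacomplexity and representation theory. arXiv preprint, 2024.

\bibitem{BIJL18} M.~Bl\"aser, C.~Ikenmeyer, G.~Jindal and V.~Lysikov. Generalized matrix completion and algebraic natural proofs. STOC 2018.

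\bibitem{BILPS21} M.~Bl\"aser, C.~Ikenmeyer, V.~Lysikov, A.~Pandey and F.-O. Schreyer. On the orbit closure containment problem and slice rank of tensors. SODA 2021.

\bibitem{BCCGNSU17} J.~Blasiak, T.~Church, H.~Cohn, J.~A. Grochow, E.~Naslund, W.~F. Sawin and C.~Umans. On cap sets and the group-theoretic approach to matrix multiplication. \emph{Discrete Analysis}, 2017.

\bibitem{CT23} P.~Chatterjee and A.~Tengse. Lower bounds from succinct hitting sets. arXiv preprint, 2023.

\bibitem{CT21} J.~Chuzhoy and Z.~Tan. Towards tight(er) bounds for the excluded grid theorem. \emph{J. Combin. Theory Ser. B} 146, 2021.

\bibitem{Ant26} Claude (Anthropic). Preprint on circuit lower bounds for the permanent, November 2026. Cited through~\cite{Goe26}.

\bibitem{CDM17} R.~Curticapean, H.~Dell and D.~Marx. Homomorphisms are a good basis for counting small subgraphs. STOC 2017.

\bibitem{Der01} H.~Derksen. Polynomial bounds for rings of invariants. \emph{Proc. Amer. Math. Soc.} 129, 2001.

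\bibitem{DG25} A.~Dey and Z.~Guo. Debordering closure results in determinantal and Pfaffian ideals. arXiv preprint, 2025.

\bibitem{FSV18} M.~A. Forbes, A.~Shpilka and B.~L. Volk. Succinct hitting sets and barriers to proving lower bounds for algebraic circuits. \emph{Theory Comput.} 14, 2018.

\bibitem{FH91} W.~Fulton and J.~Harris. \emph{Representation Theory: A First Course}. Springer, 1991.

\bibitem{GIMOWW20} A.~Garg, C.~Ikenmeyer, V.~Makam, R.~Oliveira, M.~Walter and A.~Wigderson. Search problems in algebraic complexity, GCT, and hardness of generators for invariant rings. CCC 2020.

\bibitem{Goe26} D.~Goel. Deterministic exact matching in subexponential time. arXiv:2612.04427, 2026.

\bibitem{Gro20} J.~A. Grochow. Complexity in ideals of polynomials: questions on algebraic complexity of circuits and proofs. \emph{Bull. EATCS} 131, 2020.

\bibitem{GKSS17} J.~A. Grochow, M.~Kumar, M.~Saks and S.~Saraf. Towards an algebraic natural proofs barrier via polynomial identity testing. arXiv preprint, 2017.

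\bibitem{Grohe07} M.~Grohe. The complexity of homomorphism and constraint satisfaction problems seen from the other side. \emph{J. ACM} 54, 2007.

\bibitem{Gro97} F.~D. Grosshans. \emph{Algebraic Homogeneous Spaces and Invariant Theory}. Lecture Notes in Mathematics 1673, Springer, 1997.

\bibitem{How95} R.~Howe. Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond. \emph{The Schur Lectures (1992)}, Israel Math. Conf. Proc. 8, 1995.

\bibitem{Kay09} N.~Kayal. The complexity of the annihilating polynomial. CCC 2009.

\bibitem{KS01} A.~R. Klivans and D.~Spielman. Randomness efficient identity testing of multivariate polynomials. STOC 2001.

\bibitem{KRST22} M.~Kumar, C.~Ramya, R.~Saptharishi and A.~Tengse. If VNP is hard, then so are equations for it. STACS 2022.

\bibitem{Mes92} R.~Meshulam. An uncertainty inequality for groups of order $pq$. \emph{European J. Combin.} 13, 1992.

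\bibitem{OAI26} OpenAI. Preprint on circuit lower bounds for the permanent, November 2026. Cited through~\cite{Goe26}.

\bibitem{Val79} L.~G. Valiant. Completeness classes in algebra. STOC 1979.

\end{thebibliography}

\end{document}
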